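\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the finiteness theorem for\\ complexity of quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Liu and Wang studied circuit complexity for the small quantum cohomology of (co)minuscule homogeneous varieties and of Fano complete intersections of dimension at least $3$. They showed that only finitely many states of infinite complexity are limits of states of finite complexity. We give a short proof of this theorem, with the same bounds, which needs no explicit formula for the handle element or its matrix. For complete intersections other than quadrics we prove more: every orbit of the handle operator is finite. We also give short proofs of their theorems on positivity of eigenvalues and on the span of the powers of the handle element.
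\end{abstract}

\section{Introduction}

Circuit complexity counts the elementary gates needed to reach a given state from a reference state. Couch, Fan and Shashi \cite{CFS} adapted this notion to two-dimensional topological quantum field theories, where the gate is the operator which attaches a handle. Quantum cohomology supplies many such theories, and their complexity was studied by Liu and Wang in \cite{LW}. The aim of this paper is a short proof of their main theorem.

Let $X$ be a Fano manifold. Equip $H^*(X)=H^*(X,\mathbb{C})$ with the Poincar\'e pairing $g$ and the small quantum product $*$ at $q=1$. We abbreviate $x*y$ to $xy$, so all products and powers below are quantum ones unless stated otherwise. Choose a basis $\{e_i\}$ of $H^*(X)$, and let $(g^{ij})$ be the inverse of the matrix $(g(e_i,e_j))$. The {\it handle element}, or quantum Euler class, is
\[
\Delta:=\sum_{i,j} g^{ij}e_ie_j .
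\]
A {\it state} is a point of $\mathbb{P}H^*(X)$. Once a reference state $[z]$ is fixed, the states of {\it finite complexity} form the orbit
\[
\mathcal{O}:=\{[\Delta^k z]\mid k\geq 0,\ \Delta^k z\neq 0\}.
\]
The states which have infinite complexity, but finite approximate complexity for every positive tolerance, form the set
\[
\mathfrak{S}_\infty:=\overline{\mathcal{O}}\setminus\mathcal{O}.
\]
For a general Frobenius algebra this set can be uncountable (see \cite{CFS}). The main theorem of \cite{LW} is the following.

\begin{theorem}\label{thm:main}
Let the reference state be arbitrary.
\begin{enumerate}
\item[(a)] If $X$ is a (co)minuscule homogeneous variety, then $|\mathfrak{S}_\infty|\leq\theta$, where $\theta$ is the order of the point class $[pt]$.
\item[(b)] If $X$ is a Fano complete intersection of dimension at least $3$, then $|\mathfrak{S}_\infty|\leq 2$.
\end{enumerate}
\end{theorem}

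\noindent
We obtain it from Theorems \ref{thm:comin} and \ref{thm:ci}. The latter also shows that in case (b) the orbit is finite, and $\mathfrak{S}_\infty$ is empty, unless $X$ is a quadric.

The proof of (b) in \cite{LW} starts from Cela's computation of $\Delta$ in \cite{Ce}, which settled a conjecture of Buch and Pandharipande \cite{BuP}. It then treats quadrics and three further cases, the last by means of Jordan forms and the asymptotics of their powers. We replace this by one elementary fact, found in Abrams' paper \cite{A}: {\it the handle element annihilates nilpotent elements}. Givental's relation provides a nilpotent element, and the resulting equation forces the orbit to be finite. This also removes the dependence of (b) on a formula for Fano index one which turns out to be incorrect (see Remark \ref{rem:index1}).

For (a) we follow \cite{LW} in deducing finiteness from a positivity result, which is their Theorem 1.3.

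\begin{theorem}\label{thm:positive}
If $X$ is a (co)minuscule homogeneous variety, then multiplication by $\Delta/[pt]$ is diagonalizable with positive real eigenvalues.
\end{theorem}

\noindent
Diagonalizability over $\mathbb{R}$ is due to Buch and Pandharipande \cite{BuP}, who used an inner product built from the strange duality $\iota$ of Postnikov \cite{P} and Chaput, Manivel and Perrin \cite{CMP2}. Liu and Wang obtained positivity by computing the matrix of $\Delta/[pt]$ in terms of Gromov--Witten invariants and writing its quadratic form as a sum of squares. We observe that the sum of squares is already visible in the ring: $\Delta/[pt]$ is a positive combination of the elements $\iota(\sigma)\sigma$, with $\sigma$ a Schubert class. With the inner product of \cite{BuP}, no matrix has to be computed.

The proof of Theorem \ref{thm:main} quotes strange duality, the rule for multiplying by $[pt]$, Givental's relation, and monodromy invariance. These are stated in Sections \ref{sec:cominfacts} and \ref{sec:cifacts}. All of them are also inputs to \cite{LW}, and we use no result of \cite{LW} or \cite{Ce}.

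The remaining theorem in the introduction of \cite{LW} concerns the span of the powers of $\Delta$. Let $\Lambda:=\mathbb{C}[q,q^{-1}]$, and let $\mathfrak{F}_q$ be the $\Lambda$-span of these powers in the quantum cohomology ring $H^*(X)\otimes\Lambda$. For completeness we prove this theorem too.

\begin{theorem}\label{thm:span}
Let $X$ be a compact symplectic manifold of real dimension $2r$ with $H_2(X,\mathbb{Z})\cong\mathbb{Z}$, $H^{\rm odd}(X)=0$, and $q$ of complex degree $\tau>0$. If $\Delta$ or $[pt]$ is a unit in $H^*(X)\otimes\Lambda$, then
\[
\operatorname{rank}\mathfrak{F}_q\leq\frac{\tau}{\gcd(\tau,r)}\sum_{i\geq 0}\dim H^{2i\tau}(X).
\]
For $X={\rm Gr}(2,n)$, both sides equal $\frac{n}{\gcd(n,4)}\lfloor\frac n2\rfloor$.
\end{theorem}

Section \ref{sec:prelim} contains two general properties of $\Delta$. Theorems \ref{thm:positive} and \ref{thm:main}(a) are proved in Section \ref{sec:comin}, and Theorem \ref{thm:main}(b) in Section \ref{sec:ci}. Section \ref{sec:span} proves Theorem \ref{thm:span} and is not needed for the main theorem.

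\section{Preliminaries}\label{sec:prelim}

Let $X$ be a Fano manifold of complex dimension $r$ with $H_2(X,\mathbb{Z})\cong\mathbb{Z}$, and let $\tau=\deg(q)$ be its Fano index. The quantum product is associative and super-commutative, has unit $\mathbf{1}$, and satisfies $g(xy,w)=g(x,yw)$. At $q=1$ it respects the real degree modulo $2\tau$. Hence the spaces
\[
V_j:=\bigoplus_{i\equiv j\ ({\rm mod}\ \tau)}H^{2i}(X),\qquad j\in\mathbb{Z}/\tau\mathbb{Z},
\]
satisfy
\begin{equation}\label{eqn:grading}
V_iV_j\subset V_{i+j},\qquad \Delta\in V_r .
\end{equation}

For commutative Frobenius algebras, the next lemma is contained in Proposition 3.3 of \cite{A}. We include the standard trace argument, which allows for odd cohomology.

\begin{lemma}\label{lem:nil}
If $x\in H^{\rm even}(X)$ is nilpotent, then $\Delta x=0$.
\end{lemma}

\begin{proof}
Take the basis $\{e_i\}$ homogeneous, with real degrees $|e_i|$, and put $\check e_i:=\sum_j g^{ij}e_j$. Then $g(\check e_i,e_j)=\delta_{ij}$ and $\Delta=\sum_i(-1)^{|e_i|}\check e_ie_i$. For every even class $y$,
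\[
g(\Delta x,y)=\sum_i(-1)^{|e_i|}g(\check e_i,\,e_ixy).
\]
The right hand side is the trace of multiplication by $xy$ on $H^{\rm even}(X)$ minus its trace on $H^{\rm odd}(X)$. Both traces vanish because $xy$ is nilpotent. Since $g$ is nondegenerate on $H^{\rm even}(X)$, we get $\Delta x=0$.
\end{proof}

\section{(Co)minuscule homogeneous varieties}\label{sec:comin}

\subsection{Quantum cohomology and strange duality}\label{sec:cominfacts}

Let $X$ be a (co)minuscule homogeneous variety, with Schubert basis $\{\sigma_w\mid w\in W_X\}$. This basis contains $\mathbf{1}$ and $[pt]$. Its dual basis under $g$ is $\{\sigma_{p(w)}\}$ for an involution $p$ of $W_X$, so $\Delta=\sum_w\sigma_{p(w)}\sigma_w$. We use two results of Chaput, Manivel and Perrin, specialized at $q=1$.

\begin{theorem}[Theorems 3.3 and 4.1 in \cite{CMP2}]\label{thm:CMP}
There are an involution $w\mapsto\bar w$ of $W_X$ and real numbers $\zeta_w>0$ such that
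\begin{enumerate}
\item[(i)] $[pt]\,\sigma_w=\sigma_{p(\bar w)}$ for all $w\in W_X$;
\item[(ii)] the linear map $\iota:\sigma_w\mapsto\zeta_w\sigma_{\bar w}$ is a ring automorphism.
\end{enumerate}
\end{theorem}

\noindent
Part (ii) is strange duality, in the normalization which sends $q$ to $q^{-1}$ and therefore descends to $q=1$. By (i), multiplication by $[pt]$ permutes the Schubert basis, so $[pt]$ is a unit of finite order $\theta$. Combining (i) and (ii) gives
\begin{equation}\label{eqn:dual}
[pt]\,\iota(\sigma_w)=\zeta_w\sigma_{p(w)} .
\end{equation}

\subsection{Action of the handle operator}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Following \cite{BuP}, define $(x,y):=g([pt]\,\iota(x),\,y)$ on $H^*(X,\mathbb{R})$. By equation \eqref{eqn:dual} we have $(\sigma_v,\sigma_w)=\zeta_v\delta_{vw}$, so this is a positive definite inner product. The same equation gives
\[
T:=\Delta/[pt]=\sum_w\zeta_w^{-1}\,\iota(\sigma_w)\,\sigma_w .
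\]
Since $\iota$ is multiplicative, $(x,\iota(\sigma_w)y)=(\sigma_wx,y)$. Therefore
\[
(x,Ty)=\sum_w\zeta_w^{-1}\,(\sigma_wx,\sigma_wy).
\]
This form is symmetric. For $x=y\neq0$ every term is non-negative, and the term with $\sigma_w=\mathbf{1}$ is positive. So multiplication by $T$ is self-adjoint and positive definite.
\end{proof}

Since $\Delta/[pt]$ has degree $0$, its eigenvalues are the same for every nonzero value of $q$.

\begin{theorem}\label{thm:comin}
For every reference state $[z]$, the orbit $\mathcal{O}$ is a union of $\theta$ convergent sequences. In particular $|\mathfrak{S}_\infty|\leq\theta$.
\end{theorem}

\begin{proof}
The element $\Delta^\theta=T^\theta$ acts diagonalizably with positive eigenvalues. Thus $\Delta^jz\neq0$ for each $0\leq j<\theta$. Let $\lambda$ be the largest eigenvalue of $\Delta^\theta$ for which $\Delta^jz$ has a nonzero component in the corresponding eigenspace, and let $z_j$ be that component. Then $\lambda^{-m}\Delta^{m\theta+j}z\to z_j$, so $[\Delta^{m\theta+j}z]\to[z_j]$ as $m\to\infty$.
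\end{proof}

\section{Fano complete intersections}\label{sec:ci}

\subsection{The restricted quantum cohomology}\label{sec:cifacts}

Let $X\subset\mathbb{P}^{r+L}$ be a smooth Fano complete intersection of dimension $r\geq3$, cut out by equations of degrees $m_1,\ldots,m_L\geq2$. We allow $L=0$. Put
\[
s:=\sum_i(m_i-1),\qquad c:=\prod_i m_i^{m_i},\qquad \mathbf{m}!:=\prod_i m_i!\,.
\]
Then $\tau=r+1-s$, and $s=1$ exactly when $X$ is a quadric. Let $H$ be the hyperplane class. Set $h:=H$ if $\tau\geq2$ and $h:=H+\mathbf{m}!\,\mathbf{1}$ if $\tau=1$. In both cases $h\in V_1$, and Givental's relation \cite{G} reads
\begin{equation}\label{eqn:Givental}
h^s(h^\tau-c)=0 .
\end{equation}

Let $R\subset H^*(X)$ be the space of classes restricted from $\mathbb{P}^{r+L}$. Then {\it $R$ is closed under the quantum product and contains $\Delta$}. See Proposition 5.1 of \cite{BuP}, which is due to Graber, and the proof of Proposition 5.5 there. The reason is that $R$ is the space of invariants of the monodromy of the family of smooth complete intersections, and monodromy preserves $*$ and $g$.

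For $j\leq r$, the class $h^j$ is the $j$-th cup power of $H$ plus classes of lower degree. Hence $\mathbf{1},h,\ldots,h^r$ is a basis of $R$, and the polynomial $t^s(t^\tau-c)$, which has degree $r+1$, is the minimal polynomial of $h$. Since $\Delta\in R\cap V_r$, we can write
\begin{equation}\label{eqn:P}
\Delta=P(h),\qquad P(t)\in{\rm Span}\{t^j\mid 0\leq j\leq r,\ j\equiv r\ ({\rm mod}\ \tau)\}.
\end{equation}

\subsection{Action of the handle operator}

\begin{theorem}\label{thm:ci}
If $X$ is not a quadric, then $\Delta^{\tau+2}$ is a scalar multiple of $\Delta^2$. Consequently $|\mathcal{O}|\leq\tau+2$ and $\mathfrak{S}_\infty=\emptyset$ for every reference state. If $X$ is a quadric, then $|\mathfrak{S}_\infty|\leq2$.
\end{theorem}

\begin{proof}
A quadric is cominuscule with $[pt]^2=\mathbf{1}$ (see Section 3.5 of \cite{BuP}), so it is covered by Theorem \ref{thm:comin}. Now let $s\neq1$. We claim that
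\begin{equation}\label{eqn:claim}
h^\tau\Delta^2=c\,\Delta^2 .
\end{equation}
For $s=0$ this is clear from equation \eqref{eqn:Givental}. For $s\geq2$ that equation shows that $h(h^\tau-c)$ is nilpotent, so Lemma \ref{lem:nil} gives
\[
P(h)\,h\,(h^\tau-c)=0 .
\]
As $t^s(t^\tau-c)$ is the minimal polynomial of $h$, it follows that $t^{s-1}$ divides $P(t)$. Since $2(s-1)\geq s$, the monomial $t^s$ divides $P(t)^2$, and the claim follows from equation \eqref{eqn:Givental}.

By equation \eqref{eqn:P}, $P(t)^\tau=Q(t^\tau)$ for some polynomial $Q$. Equation \eqref{eqn:claim} now gives
\[
\Delta^{\tau+2}=Q(h^\tau)\,\Delta^2=Q(c)\,\Delta^2 .
\]
Thus every $\Delta^kz$ is a multiple of one of $z,\Delta z,\ldots,\Delta^{\tau+1}z$. So $\mathcal{O}$ has at most $\tau+2$ points, and in particular it is closed.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:index1}
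Suppose $\tau=1$, so that $s=r$. We have shown that $t^{r-1}$ divides $P(t)$. The formula for $\Delta$ in Lemma 18 of the arXiv version of \cite{Ce}, which is used in Section 7.3 of \cite{LW}, would instead give
\[
P(0)=\frac{(r+1-\chi(X))\,(c-\mathbf{m}!)\,(\mathbf{m}!)^{r-1}}{m_1\cdots m_L}.
\]
So that formula cannot hold when $\chi(X)\neq r+1$. Its derivation extends to $\tau=1$ the fact, true for $\tau\geq 2$, that $H$ annihilates primitive classes. But for $\tau=1$ the eigenvalues of $H$ are $-\mathbf{m}!$ and $c-\mathbf{m}!$ by equation \eqref{eqn:Givental}, so $H$ is invertible. This affects the Jordan form and the dimension formula in Section 7.3.2 of \cite{LW}: all powers of $\Delta$ in fact lie in ${\rm Span}\{\mathbf{1},h^{r-1},h^r\}$.
\end{remark}

\section{The span of the powers of $\Delta$}\label{sec:span}

\subsection{The upper bound}

This is the grading argument of \cite{LW}. Let $X$ be as in Theorem \ref{thm:span}, and put $M_j:=V_j\otimes\Lambda$. As in equation \eqref{eqn:grading}, we have $M_iM_j\subset M_{i+j}$ and $\Delta,[pt]\in M_r$. Hence
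\[
\mathfrak{F}_q\subset M:=\bigoplus_{j\in J}M_j,
\]
where $J\subset\mathbb{Z}/\tau\mathbb{Z}$ is the subgroup generated by $r$. It has order $\tau/\gcd(\tau,r)$. A unit lying in $M_r$ maps each $M_j$ injectively into $M_{j+r}$. Going around the cycle $J$, we see that all summands of $M$ have rank $\dim V_0$. This proves the inequality in Theorem \ref{thm:span}.

\subsection{Equality for ${\rm Gr}(2,n)$}

Let $X={\rm Gr}(2,n)$ with $n\geq3$. Here $\tau=n$ and $r=2n-4$, so $|J|=n/\gcd(n,4)$. The Schubert classes in $V_0$ are $\mathbf{1}$ and $\sigma_{(n-j,j)}$ for $2\leq j\leq n/2$. So $M$ has rank $N:=|J|\lfloor n/2\rfloor$. The rest of Theorem \ref{thm:span} is contained in the following statement.

\begin{proposition}
For $X={\rm Gr}(2,n)$ we have $\mathfrak{F}_q=M$.
\end{proposition}

\begin{proof}
Set $q=1$, and let $x\neq y$ be complex numbers with $x^n=y^n=-1$. By the presentation of Siebert and Tian \cite{ST} and Bertram's quantum Giambelli formula \cite{B}, evaluation of Schur polynomials,
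\[
\phi(\sigma_{(a-1,b)}):=\frac{x^ay^b-x^by^a}{x-y},\qquad 0\leq b<a\leq n-1,
\]
defines a ring homomorphism $\phi:H^*(X)\to\mathbb{C}$. Poincar\'e duality replaces $(a,b)$ by $(n-1-b,\,n-1-a)$. Since $\sum_{a=0}^{n-1}(x/y)^a=0$, we recover the value of $\Delta$ known from the Vafa--Intriligator formula (cf. \cite{ST}, \cite{A}):
\[
\phi(\Delta)=\frac{(xy)^{n-1}}{(x-y)^2}\sum_{a,b=0}^{n-1}\Big((x/y)^{a-b}-1\Big)=\frac{-n^2}{xy\,(x-y)^2}.
\]
Its modulus $n^2/|x-y|^2$ takes $\lfloor n/2\rfloor$ values. Multiplying both $x$ and $y$ by an $n$-th root of unity $\omega$ multiplies $\phi(\Delta)$ by $\omega^{-4}$, which takes $|J|$ values. So the minimal polynomial of $\Delta$ has at least $N$ roots. Therefore the powers of $\Delta$ span the $N$-dimensional space $\bigoplus_{j\in J}V_j$.

In particular, each Schubert class in $V_j$ with $j\in J$ is, at $q=1$, a linear combination of powers $\Delta^k$ with $kr\equiv j\ ({\rm mod}\ n)$. Inserting the powers of $q$ which make this identity homogeneous shows that the class lies in $\mathfrak{F}_q$.
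\end{proof}

\end{document}
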